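\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Vars}{\mathit{Vars}}
\newcommand{\DDS}{\mathit{DDS}}
\newcommand{\Conflict}{\mathit{Conflict}}
\newcommand{\Block}{\mathit{Block}}
\newcommand{\Drop}{\mathit{Drop}}
\newcommand{\Merge}{\mathit{Merge}}
\newcommand{\ans}{\mathit{ans}}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\unsat}{\mathit{unsat}}

\begin{document}
\title{A Short Correctness Proof for Quantifier Elimination
by Dependency Sequents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study DDS, the algorithm of Goldberg and Manolios that eliminates
existential quantifiers from CNF formulas by deriving dependency sequents
(D-sequents). We prove it sound and complete from one invariant, which
every step preserves at the cost of flipping at most one variable. The
proof needs no boundary points, scopes or composability of D-sequents. We
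also show that two shortcuts in the arXiv description of DDS give wrong
answers as printed. Our proof is for the algorithm with these two places
corrected. It covers all formulas and all branching choices that DDS allows.
\end{abstract}

\section{Introduction}
Let $F$ be a Boolean CNF formula, $X\subseteq\Vars(F)$ and
$Y=\Vars(F)\setminus X$. The \textbf{Quantifier Elimination (QE)} problem
asks for a CNF formula $G$ over $Y$ that is equivalent to $\exists X[F]$.
Goldberg and Manolios~\cite{gm} solve it by a branching algorithm called DDS.
The algorithm adds resolvents to $F$ and maintains records $s\to x$, called
\emph{D-sequents}. Such a record is meant to say that in the subspace $s$
the clauses containing $x\in X$ may be ignored. Once DDS has
$\emptyset\to x$ for every $x\in X$, it outputs the clauses that have no
variable of $X$. The main theorem of~\cite{gm}, Proposition~11 there, states
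that DDS is sound and complete: it terminates, and its output solves the QE
problem.

The difficulty is that two D-sequents may be true separately and false
together, because each may rely on clauses that the other discards. The
proof in~\cite{gm} gives every D-sequent a meaning in terms of boundary
points and scopes, and then argues that all subsets of the active D-sequents
can be composed. This development has ten propositions and seven lemmas, and
the composability lemma is only sketched.

Our approach is to give a meaning only to the whole state of the algorithm.
A point $p$ \emph{excuses} a clause if the clause contains a variable $x$
whose D-sequent $s\to x$ has $s\subseteq p$. The point is \emph{safe} if it
excuses every clause that it falsifies. At the start, the safe points are
the models of $F$. At the end, they are the models of $G$. A point that is
safe after a step was safe at an earlier moment, possibly with one variable
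of $X$ flipped. So, going back through the run, we turn any model of $G$
into a model of $F$ without touching $Y$.

We make two contributions. First, we use this invariant to prove DDS sound
and complete. Second, we show that the theorem is \emph{false for the literal
text} of~\cite{gm}, and we repair the text in two places. One is a slip in
the test for skipping a branch. The other is a shortcut in branch merging
that the proof in~\cite{gm} does not treat. Our theorem covers both the
algorithm without that shortcut, which is the one that proof analyzes, and
the algorithm with a corrected shortcut. The compositionality bound
of~\cite{gm} is a separate result, proved there for a modified algorithm,
and we do not consider it.

Section~\ref{sec:defs} fixes notation and Section~\ref{sec:alg} describes
DDS. Section~\ref{sec:corr} states the invariant and the theorem.
Section~\ref{sec:run} shows a failing run of the uncorrected algorithm.
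Earlier work is discussed in Section~\ref{sec:bg}, and
Section~\ref{sec:concl} concludes. The appendix contains the proofs, which
use no outside results.

\section{Basic Definitions}\label{sec:defs}
This section introduces the objects on which DDS operates. A formula is a
set of clauses, none of them a tautology. An \textbf{assignment} is a set of
values $(v=b)$ for distinct variables. It \textbf{satisfies} a clause if it
sets some literal to 1, and \textbf{falsifies} the clause if it sets all
literals to 0. We write $\overline{C}$ for the smallest assignment falsifying
$C$, and $s-v$ for $s$ with all values of $v$ removed. Two clauses are
\textbf{resolvable} on $v$ if $v$ is the only variable of which they have
opposite literals.

\begin{definition}
A \textbf{D-sequent} is a record $s\to x$, where $x\in X$ and $s$ is an
assignment called its \textbf{conditional}. A \textbf{state} is a pair
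$(F,\Omega)$, where $F$ is the current formula and $\Omega$ is a set of
D-sequents with at most one for each variable. If $x$ has a D-sequent in
$\Omega$, we call $x$ \textbf{marked} and denote its conditional by $s_x$.
\end{definition}

The D-sequents of~\cite{gm} also carry a scope. The algorithm never reads
it, so we omit it.

\begin{definition}
A clause of $F$ is \textbf{live} under an assignment $q$ if $q$ does not
satisfy it and it has no marked variable. A live clause is \textbf{mixed} if
it has both an unassigned variable of $X$ and an unassigned variable of $Y$.
\end{definition}

\section{Description of DDS}\label{sec:alg}
Here we restate the algorithm of~\cite[Section~6]{gm} in full; see
Figure~\ref{fig:dds}. The state $(F,\Omega)$ is global. One calls
$\DDS(\emptyset)$ with $\Omega=\emptyset$. The \textbf{output} is the set
$G$ of clauses of the final formula that have no variable of $X$.

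\begin{figure}[t]
\small
\begin{tabbing}
aaaa\=aaa\=\kill
$\DDS(q)$\\
1\> if ($q$ falsifies some $C\in F$) \{$\Conflict(C)$; return $(\unsat,C)$\}\\
2\> apply $\Block$ while it is applicable to some variable\\
3\> if (all of $X\setminus\Vars(q)$ is marked) return $\sat$\\
4\> pick $v$ and $b$; \ $q_0:=q\cup\{(v=b)\}$; \ $q_1:=q\cup\{(v=1-b)\}$\\
5\> $(\ans_0,C_0):=\DDS(q_0)$; \ $\Omega_0:=\Omega$\\
6\> $\Drop(v)$\\
7\> if ($\Omega=\Omega_0$ and ($\ans_0=\sat$ or $v\notin\Vars(C_0)$))
    $(\ans_1,C_1):=(\ans_0,C_0)$\\
8\> else $(\ans_1,C_1):=\DDS(q_1)$\\
9\> if ($\ans_0=\ans_1=\unsat$) \{\\
10\>\> $C:=$ one of $C_0,C_1$ without $v$, or their resolvent if both have $v$\\
11\>\> add $C$ to $F$; \ $\Drop(v)$; \ $\Conflict(C)$; \ return $(\unsat,C)$\}\\
12\> $\Merge$\\
13\> if ($v\in X$) $\Block(v)$\\
14\> return $\sat$
\end{tabbing}
\caption{The DDS procedure}\label{fig:dds}
\end{figure}

\subsection{Atomic D-sequents}
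Under the current assignment $q$, two operations mark variables.
\begin{itemize}
\item $\Conflict(C)$ is used for a clause $C\in F$ falsified by $q$. It adds
$\overline{C}\to x$ for every unmarked $x\in X\setminus\Vars(q)$.
\item $\Block(x)$ is applicable to an unmarked $x\in X\setminus\Vars(q)$ that
is \textbf{blocked}, meaning that no two live clauses are resolvable on $x$.
For each pair $A,B\in F$ resolvable on $x$, it chooses a \textbf{reason}:
either a value from $q$ that satisfies $A$ or $B$, or the conditional of a
marked variable of $A$ or $B$. It adds $s\to x$, where $s$ is the union of
the reasons.
\end{itemize}

\subsection{Branching and Merging}
If there is a mixed clause, line~4 picks an unassigned variable of $Y$ from
such a clause. (In~\cite{gm} these variables are called non-detached.)
Otherwise, it picks an unmarked variable of $X\setminus\Vars(q)$. Any choice
within these limits is allowed, including the preference for unit clauses
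used in~\cite{gm}. The operation $\Drop(v)$ deletes the D-sequents whose
conditionals assign $v$.

Let $s_x^0$ be the conditional of $x$ in $\Omega_0$, and $s_x^1$ its
conditional just before line~12. $\Merge$ replaces the conditionals of all
marked variables by \emph{joining}:
\[
  s_x:=(s_x^0\cup s_x^1)-v. \tag{J}
\]
If $\ans_0=\unsat$, it may instead apply the following \emph{shortcut} to all
marked variables:
\[
  s_x:=\begin{cases}
    s_x^1 & \text{if $s_x^1$ does not assign $v$},\\
    (\overline{C_0}\cup s_x^1)-v & \text{otherwise.}
  \end{cases} \tag{S}
\]

\subsection{Two Corrections}\label{ssec:fix}
Our description departs from the text of~\cite{gm} in two places.

\emph{Skipping the right branch.} In~\cite{gm}, a call returns the result of
its left branch whenever $\Omega=\Omega_0$. On
$\exists x[x\wedge\overline{x}]$ this returns without learning a clause, so
the output is \emph{true}. The worked example of~\cite[Section~6.7]{gm} does
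explore the right branch in such a situation, and our line~7 agrees with that
example. When the branch is skipped, lines 9--14 merely supply the D-sequent
for $v$ if $v\in X$.

\emph{The shortcut.} The rule of~\cite[Section~6.5]{gm} for an unsatisfiable
left branch has $s_x^0$ where (S) has $\overline{C_0}$. The two rules agree
whenever the left D-sequents being joined come from $\Conflict(C_0)$. In
general the printed rule is unsound, as Section~\ref{sec:run} shows.

\section{Safe Points and Correctness of DDS}\label{sec:corr}
We now state the invariant and its consequences. A \textbf{point on $V$} is
an assignment to exactly the variables of $V$. For soundness, only
$V=X\cup Y$ is needed.

\begin{definition}
In a state $(F,\Omega)$, a point $p$ \textbf{excuses} a clause if the clause
has a marked variable $x$ with $s_x\subseteq p$. The point is \textbf{safe}
for the state if it excuses every clause of $F$ that it falsifies.
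\end{definition}

\begin{example}
Let $F=(x\vee y)\wedge\overline{x}$ and $\Omega=\{(y=1)\to x\}$. The safe
points on $\{x,y\}$ are those with $y=1$. The safe point $(x=1,y=1)$
falsifies $F$, but flipping $x$ turns it into a model.
\end{example}

\begin{proposition}\label{prop:inv}
Let a call $\DDS(q)$ be entered in state $\sigma$, and let $\tau$ be a state
reached during this call or its subcalls. Let $V$ contain $X$, $\Vars(q)$
and all variables picked between $\sigma$ and $\tau$. Then any point on $V$
that is safe for $\tau$ can be made safe for $\sigma$ by flipping only
variables of $X\setminus\Vars(q)$.
\end{proposition}

For completeness, we must know that line~13 can be executed. The argument
in~\cite{gm} takes the answer $\sat$ to mean that $F$ is satisfiable under
$q$. This can fail, for instance on
$\exists x[x\wedge y\wedge\overline{y}]$. So we treat the answers as mere
flags and derive what is needed from Proposition~\ref{prop:inv}.

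\begin{proposition}\label{prop:progress}
Whenever line~13 is reached with $v\in X$, the variable $v$ is blocked.
\end{proposition}

\begin{proposition}[DDS is sound and complete]\label{prop:main}
For every formula $\exists X[F]$, and however the choices left open in
Section~\ref{sec:alg} are made, $\DDS(\emptyset)$ terminates and its output
is equivalent to $\exists X[F]$.
\end{proposition}

\section{A Failing Run of the Uncorrected Shortcut}\label{sec:run}
This section shows that the second correction is necessary; the proofs do
not depend on it. Let $X=\{u,w,z\}$ and $Y=\{y_1,y_2\}$, and let $F$ consist
of
\[
\begin{array}{llll}
E_1=y_2\vee u, &
E_2=y_1\vee y_2\vee\overline{u},\quad &
E_3=\overline{u}\vee w,\quad &
E_4=\overline{u}\vee\overline{w},\\
E_5=z\vee u\vee w,\quad &
E_6=z\vee u\vee\overline{w}, &
E_7=\overline{z}\vee\overline{u}, &
E_8=\overline{y}_2\vee\overline{z}\vee u\vee w.
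\end{array}
\]
We run Figure~\ref{fig:dds}, merging by the printed shortcut after every left
branch that answers $\unsat$. The run obeys the unit clause preference
of~\cite{gm}.
\begin{enumerate}
\item Branch on $y_1=0$ and then on $y_2=0$. The only pair resolvable on $z$
is $E_5,E_8$, so $z$ becomes blocked, with $s_z=(y_2=0)$. Branching on $u$
yields the resolvent $y_1\vee y_2$ of $E_1,E_2$. The branch $y_2=0$ answers
$\unsat$ with $s_u=s_w=(y_1=0,y_2=0)$. All three D-sequents are then dropped.
\item Under $y_2=1$, nothing is blocked. Branch on $z=0$, then on $w$, then
on $u$. From $E_3,\dots,E_6$ this learns $z\vee w$, $z\vee\overline{w}$ and
$z$. The branch $z=0$ answers $\unsat$ with $s_u=s_w=(z=0)$.
\item Under $z=1$, nothing is blocked and $E_7$ is unit. The value $u=1$
falsifies $E_7$ and gives $s_w=(z=1,u=1)$. Under $u=0$, the variable $w$ is
blocked, with $s_w=(z=1,u=0)$. Merging on $u$ gives $s_w=(z=1)$, and
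$\Block(u)$ gives $s_u=(y_2=1,z=1)$.
\item Merging on $z$ gives $s_w=\emptyset$ and $s_u=(y_2=1)$. Then
$\Block(z)$ gives $s_z=(y_2=1)$.
\item Merging on $y_2$ keeps $s_w=\emptyset$. It joins the other D-sequents
with those of step~1, giving $s_z=\emptyset$ and $s_u=(y_1=0)$.
\item Under $y_1=1$, both $w$ and $z$ stay marked. The only live clause is
$E_1$, so $u$ is blocked, and the run ends after merging on $y_1$.
\end{enumerate}
The output is $y_1\vee y_2$. It is true at $(y_1=1,y_2=0)$, where
$E_1,E_3,E_4$ are contradictory, so it is wrong. The error occurs in step~5.
Rule (J) would give $s_w=(y_1=0)$ there, and rule (S) would give
$s_z=(y_1=0)$.

\section{Background}\label{sec:bg}
The algorithm, D-sequents and the join operation are due to Goldberg and
Manolios, and the closest earlier proof is theirs~\cite{gm}. Our case split
on the value of $v$ in a merge follows their Proposition~9 and Lemma~3. That
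lemma considers D-sequents that are either common to both branches or
joined, which leaves out the shortcut. What we add is the notion of a safe
point. It lets the set of ignored clauses depend on the point, so that no
statement about individual D-sequents, or subsets of them, has to be
maintained. Our remarks on errors concern the arXiv version of~\cite{gm}
that uses scoped redundancy. We have not compared them with the journal
version~\cite{fmsd}.

Flipping a variable to restore a model is the standard argument for the
blocked clauses of Kullmann~\cite{kullmann}; see also~\cite{bce}. Lagniez,
Marquis and Biere~\cite{lmb} use it for quantified variables in projected
model counting. Justifying clause learning and clause removal together by an
invariant of the solver state is in the spirit of the inprocessing rules of
J\"arvisalo, Heule and Biere~\cite{inproc}.

Later work on D-sequents treats different algorithms. It moves from
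redundant variables to redundant clauses~\cite{clause}, controls circular
reasoning by explicit order constraints~\cite{struct}, or replaces
D-sequents by certificate clauses~\cite{cert}.

\section{Conclusion}\label{sec:concl}
With two local corrections, DDS is sound and complete. The reason is that a
safe point can be carried backward through every step of a run. The same
fact shows that the algorithm never gets stuck. The argument makes no claim
about reusing D-sequents that have been dropped.

\appendix
\section*{Appendix}
We first record some bookkeeping facts about Figure~\ref{fig:dds} and then
prove the three propositions.

\section*{Propositions of Section~\ref{sec:corr}: Safe Points and Correctness
of DDS}

\begin{lemma}\label{lem:book}
Every call $\DDS(q)$ has the following properties.
\begin{enumerate}
\item[(a)] On entry, on return, and before and after each $\Conflict$ or
$\Block$ made by the call itself, all conditionals are subsets of $q$ and no
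variable of $q$ is marked.
\item[(b)] The D-sequents present on entry or added in line~2 stay unchanged
until the call returns.
\item[(c)] On return, all of $X\setminus\Vars(q)$ is marked. A returned
clause is in $F$ and is falsified by $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use induction along the run. $\Conflict$ and $\Block$ use only values from
$q$ and mark only unassigned variables, and the picked variable $v$ is
unmarked. Branch $i$ ends with conditionals inside $q_i$, and both $\Drop(v)$
and $\Merge$ leave no value of $v$. This gives (a). The D-sequents in (b) do
not assign $v$, so they pass unchanged through both branches, $\Drop(v)$ and
$\Merge$. The marking in (c) is immediate in lines 1, 3 and 11. In line~14 it
holds because both branches end with exactly $X\setminus\Vars(q_0)$ marked,
and line~13 marks $v$ if $v\in X$. Finally, $q_i$ falsifies $C_i$, so $q$
falsifies the clause of line~10. \qed
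\end{proof}

\noindent\textbf{Proposition~\ref{prop:inv}.}
\emph{Under the stated conditions on $V$, a point on $V$ that is safe for
$\tau$ can be made safe for $\sigma$ by flipping only variables of
$X\setminus\Vars(q)$.}
\begin{proof}
Let $p$ be safe after some step, made by a call with assignment
$r\supseteq q$. We show that $p$, or $p$ with one variable of
$X\setminus\Vars(r)$ flipped, is safe for an earlier state of the call
$\DDS(q)$. The proposition then follows by induction on the number of steps.

\smallskip
\emph{Adding a clause, or $\Drop$.} These steps only make safety harder to
achieve, so $p$ was safe before.

\smallskip
\emph{$\Conflict(C)$.} The variables of $C$ are assigned by $r$ and hence
unmarked. So $p$ does not excuse $C$ and, being safe, does not falsify it.
Thus $\overline{C}\not\subseteq p$. The new D-sequents excuse nothing at $p$,
so $p$ was safe before.

\smallskip
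\emph{$\Block(x)$, adding $s\to x$.} If $s\not\subseteq p$, then $p$ was safe
before. Let $s\subseteq p$, and let $p'$ be $p$ with $x$ flipped. No
conditional assigns $x$, so $s\subseteq p'$, and in the old state $p$ and
$p'$ excuse the same clauses. Suppose that neither point is safe for the old
state. Then $p$ falsifies a clause $A$ and $p'$ falsifies a clause $B$,
neither of which is excused in that state. Both clauses contain $x$: one
without $x$ would be falsified by $p$ and still unexcused in the new state.
Since $p$ and $p'$ differ only at $x$, the clauses $A,B$ are resolvable on
$x$. The reason chosen for this pair lies in $s\subseteq p\cap p'$. Hence it
satisfies $A$ or $B$ at both points, or excuses one of them in the old state.
Either is a contradiction.

\smallskip
\emph{$\Merge$ on $v$.} Let $r_0,r_1$ be the assignments of the two branches.
Let $\tau_0$ be the state after line~5 and $\tau_1$ the state before line~12.
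Their formulas are subsets of the current one. So it suffices to find $j$
such that
\[
  s_x\subseteq p \ \text{ implies }\ s_x^j\subseteq p
  \qquad\text{for all marked $x$,} \tag{$*$}
\]
for then $p$ is safe for $\tau_j$. Since $v\in V$, the point $p$ agrees on
$v$ with one of the $r_i$. If (J) is used, or if $i=1$, then
$s_x\supseteq s_x^i-v$ for all marked $x$, and $(*)$ holds with $j=i$.
Otherwise (S) is used and $i=0$. The clause $C_0$ has no marked variable, so
$\overline{C_0}\not\subseteq p$. As $p$ agrees with $r_0$ on $v$, also
$\overline{C_0}-v\not\subseteq p$. Hence $s_x\subseteq p$ is possible only in
the first case of (S), where $s_x=s_x^1$. So $(*)$ holds with $j=1$. \qed
\end{proof}

\noindent\textbf{Proposition~\ref{prop:progress}.}
\emph{Whenever line~13 is reached with $v\in X$, the variable $v$ is
blocked.}
\begin{proof}
Let the call have assignment $q$ and entry state $\sigma$, and put
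$V=X\cup\Vars(q)$. No clause was mixed when $v$ was picked. By
Lemma~\ref{lem:book}(b), no clause present then becomes mixed during the
call. A new clause has only variables that were assigned when it was learned,
so it cannot be mixed unless a variable of $Y$ has been picked in the call.
But such a pick itself requires a mixed clause. Hence no mixed clause
appears, and all variables assigned in the call lie in $V$.

One of the branches answered $\sat$, so some subcall, with assignment
$r\supseteq q$, returned in line~3. Extend $r$ to a point on $V$. A clause
falsified by this point is not falsified by $r$. It therefore has a variable
of $X\setminus\Vars(r)$, which was marked with a conditional inside $r$. So
the point was safe at that moment. Proposition~\ref{prop:inv} now gives a
point $p\supseteq q$ on $V$ that is safe for $\sigma$.

Let $U$ be the set of variables of $V$ that are unmarked in $\sigma$. By
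Lemma~\ref{lem:book}, it contains all variables assigned in the call. We
claim that throughout the call, $p$ satisfies every clause of $F$ whose
variables lie in $U$. For the clauses of $\sigma$, this follows from safety.
A new clause is the resolvent of two earlier clauses whose variables were all
assigned in the call, so the claim follows by induction.

Suppose that in line~13 two live clauses are resolvable on $v$. Every other
variable of $X\setminus\Vars(q)$ is marked and no clause is mixed, so $v$ is
the only unassigned variable of either clause. Thus their variables lie in
$U$, and $p\supseteq q$ falsifies one of them. This contradicts the claim.
\qed
\end{proof}

\noindent\textbf{Proposition~\ref{prop:main}.}
\emph{DDS is sound and complete.}
\begin{proof}
Line~4 always has a variable to pick, because the test in line~3 has failed.
Line~13 can be executed by Proposition~\ref{prop:progress}. Each call makes
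at most two subcalls, each with one more variable assigned. So DDS
terminates.

Let $F$ be the input formula and $G$ the output, and take $V=X\cup Y$. The
points safe for the initial state are the models of $F$. By
Lemma~\ref{lem:book}, the final state has $\emptyset\to x$ for every
$x\in X$, so its safe points are the models of $G$. By
Proposition~\ref{prop:inv}, every model of $G$ becomes a model of $F$ after
flipping variables of $X$. Hence $G$ implies $\exists X[F]$. Conversely, $G$
has no variable of $X$, and its clauses belong to $F$ or are derived from $F$
by resolution. Hence $\exists X[F]$ implies $G$. \qed
\end{proof}

\end{document}
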